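\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\bbR{{\mathbb R}}

\begin{document}

\title{Short proofs for unit distance problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{unit distance problem, Minkowski dimension}

\begin{abstract}
We give short proofs of the theorems of D.~Oberlin and R.~Oberlin on the pairs at unit distance in a set of dimension $\alpha$. One application of H\"older's inequality replaces their three incidence arguments and gives better exponents: $3\alpha/2$ in $\bbR^2$, which is sharp for $\alpha\le1$, and $11\alpha/6$ in $\bbR^3$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Erd\H os \cite{E1} asked how often the distance $1$ can occur among $n$ points. His bounds $Cn^{3/2}$ in $\bbR^2$ and $Cn^{5/3}$ in $\bbR^3$ \cite{E1,E2} rest on the fact that two unit circles, or three unit spheres, share at most two points, combined with the counting argument associated with K\H ov\'ari, S\'os, and Tur\'an \cite{KST}. Deeper methods lower both exponents \cite{SST,CEGSW}, and his conjectured planar bound $n^{1+o(1)}$ has recently been disproved (see \cite{A}). Here we need only the original counting argument. We use it to simplify the work of Oberlin and Oberlin \cite{OO}. Each of our four theorems contains the theorem with the same number in that paper.

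In dimension four and above, two orthogonal circles can carry $cn^2$ unit distances. Under the following hypothesis, \cite{OO} obtains the exponent $2-1/d$.

\begin{theorem}\label{discrete}
Let $d\ge2$ and $k=\min\{d,3\}$. If $P\subset\bbR^d$ is finite and any $d$ of its points are affinely independent, then
\[
\big|\{(p,q)\in P^2:|p-q|=1\}\big|\le (d+3)^{1/k}\,|P|^{2-1/k}.
\]
\end{theorem}

\noindent (Here $|\cdot|$ denotes cardinality or Lebesgue measure, as appropriate. For bounds obtained by polynomial partitioning under related hypotheses, see \cite{FPSSZ}.)

The main subject of \cite{OO} is a continuous version of the problem. Call a bounded set $K\subset\bbR^d$ an \emph{$\alpha$-set} if there is a constant $C$ such that, whenever $0<\delta\le r$, the part of $K$ in any ball of radius $r$ can be covered by $C(r/\delta)^\alpha$ balls of radius $\delta$. Write $K_\delta=K+B(0,\delta)$. A comparison of volumes shows that this condition is equivalent to the standing hypothesis of \cite{OO}, which comes from Katz and Tao \cite{KT}:
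\begin{equation}\label{alphaset}
|K_\delta\cap B(x,r)|\le C'(r/\delta)^\alpha\delta^d\qquad(x\in\bbR^d,\ 0<\delta\le r).
\end{equation}
With $\dim_M$ denoting upper Minkowski dimension, put
\[
D=D(K)=\{(x,y)\in K^2:|x-y|=1\},\qquad g_d(\alpha)=\sup\dim_M D(K).
\]
The supremum is over the compact $\alpha$-sets $K\subset\bbR^d$ of dimension $\alpha$. Trivially $g_d(\alpha)\le2\alpha$, so we assume from now on that $0<\alpha\le d$.

\begin{theorem}\label{large}
We have $g_d(\alpha)\le\max\{2\alpha-1,\ \alpha+(d-1)/2\}$. For $\alpha\ge(d+1)/2$ we have $g_d(\alpha)=2\alpha-1$.
\end{theorem}

\noindent The upper bound comes directly from Falconer's Fourier argument \cite{F}; see also \cite{EIT}. We claim no novelty for the methods used in Theorems \ref{discrete} and \ref{large}. Our contribution concerns the next two theorems, whose counterparts take up most of \cite{OO}. The first is the main result.

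\begin{theorem}\label{plane}
We have
\[
g_2(\alpha)=\begin{cases}3\alpha/2,&0<\alpha\le1,\\ \alpha+1/2,&1\le\alpha\le3/2,\\ 2\alpha-1,&3/2\le\alpha\le2.\end{cases}
\]
\end{theorem}

\noindent For $\alpha\le1$ the upper bound in \cite{OO} is $\min\{5\alpha/3,\ \alpha(2+\alpha)/(1+\alpha)\}$, which exceeds $3\alpha/2$ unless $\alpha=1$.

\begin{theorem}\label{space}
We have $g_3(\alpha)\le11\alpha/6$.
\end{theorem}

\noindent The bound in \cite{OO} is $15\alpha/8$.

Like \cite{OO}, we count pairs or triples of points with a common neighbor. There the points are first sorted by their number of neighbors, a minimum separation is imposed on each pair or triple, and the resulting estimate is interpolated with a trivial one. We instead integrate over all separations at once, which produces an energy integral and removes those steps. The geometry reduces to two short arguments with inner products. The one in $\bbR^3$ gives a symmetric form of the estimate in \cite{OO} for the intersection of three shells. In the plane, the counting is the $L^2$ method of C\'ordoba \cite{C}. It is applied to annuli in \cite{KT}, and the closest result we know is that of Fu and Ren \cite[\S3]{FR}, who obtain the exponent $3\alpha/2$ for balls and straight tubes.

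A word is needed about the notion of dimension. The estimates in \cite{OO} concern $\dim_M$ and are made through the thickened set
\[
D^\delta=\{(x,y)\in K_\delta\times K_\delta:\big||x-y|-1\big|\le2\delta\}\supset D_\delta .
\]
In particular, the lower bounds $3\alpha/2$ and $\alpha+1/2$ are proved there for $|D^\delta|$, along a sequence of scales, rather than for $D$. We prove the upper bounds for the thickened set and the lower bounds for $D$ itself, so our theorems hold on either reading. All the upper bounds, and the lower bound $2\alpha-1$, also hold for the Hausdorff dimension of $D$. We do not claim this for the other two lower bounds, and the argument of \cite{OO} does not give it.

\section{Proofs}\label{proofs}

{\it Proof of Theorem \ref{discrete}:}
Call two points neighbors if they are at distance $1$. Any $k$ distinct points have at most $d$ common neighbors in $P$. This is clear for $d=2$. For $d\ge3$, three points with a common neighbor lie on a sphere and so are not collinear. Their common neighbors therefore lie in a $(d-2)$-flat, which contains at most $d-1$ points of $P$.

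Let $m(p)$ be the number of neighbors of $p$ in $P$. Then $\sum_{p\in P} m(p)^k$ counts the tuples $(p,q_1,\dots,q_k)\in P^{k+1}$ in which each $q_j$ is a neighbor of $p$. At most $d|P|^k$ of these have distinct $q_j$'s, and at most $3|P|^k$ do not. H\"older's inequality gives $\sum m(p)\le|P|^{1-1/k}\big((d+3)|P|^k\big)^{1/k}$.
\qed

\medskip

The remaining upper bounds share the following notation. Fix a compact $\alpha$-set $K$, let $0<\delta\le1/2$, and let $\mu$ be $\delta^{\alpha-d}$ times Lebesgue measure on $K_\delta$. Constants implied by $\lesssim$ never depend on $\delta$. We have $\mu(\bbR^d)\lesssim1$ and $\mu(B(x,r))\lesssim r^\alpha$ for all $r>0$; use \eqref{alphaset} when $r\ge\delta$, and $\alpha\le d$ when $r<\delta$. Hence, for each fixed $s\in(0,\alpha)$,
\begin{equation}\label{energy}
\mu(B(x,r))\lesssim r^s,\qquad I_s(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^s}\lesssim\sum_{j\ge0}2^{j(s-\alpha)}\lesssim1 .
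\end{equation}
Write $x\sim y$ if $\big||x-y|^2-1\big|\le\delta$, and put
\[
U=(\mu\times\mu)\{(x,y):x\sim y\}.
\]
Since $|D_{\delta/8}|\le|D^{\delta/8}|\le\delta^{2d-2\alpha}\,U$,
\begin{equation}\label{reduction}
\text{an estimate }U\lesssim\delta^\theta\text{ implies }\dim_MD\le2\alpha-\theta .
\end{equation}

For the lower bounds, call a compact set $Z$ \emph{$\alpha$-regular} if it carries a measure $\nu$ with $\nu(B(z,r))\approx r^\alpha$ for $z\in Z$ and $0<r\le1$. Such a set is an $\alpha$-set of dimension $\alpha$, and any subset of measure $m$ contains $\gtrsim m\delta^{-\alpha}$ points that are $\delta$-separated. A point, the self-similar Cantor sets, and an interval give regular subsets of $\bbR$ of every dimension in $[0,1]$. Products of regular sets are regular, and their dimensions add.

\medskip

{\it Proof of Theorem \ref{large}:}
We use three standard formulas (see \cite[Chapter 3]{M2}). If $\sigma$ is surface measure on the unit sphere and $0<s<d$, then
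\begin{gather*}
|\hat\sigma(\xi)|\lesssim|\xi|^{-(d-1)/2},\qquad|\widehat{1_{B(0,1)}}(\xi)|\lesssim|\xi|^{-(d+1)/2},\\
I_s(\mu)=c_{d,s}\int|\hat\mu(\xi)|^2|\xi|^{s-d}\,d\xi .
\end{gather*}
The shell $\Sigma=\{x:x\sim0\}$ is both a union of spheres and a difference of two balls. So, for $0<\theta\le1$ and $s=\theta+(d-1)/2$,
\[
|\widehat{1_\Sigma}(\xi)|\lesssim|\xi|^{-(d-1)/2}\min\{\delta,|\xi|^{-1}\}\le\delta^\theta|\xi|^{s-d}.
\]
If $s<\alpha$, Plancherel's theorem and \eqref{energy} give $U=\int\widehat{1_\Sigma}\,|\hat\mu|^2\lesssim\delta^\theta$. When $\alpha>(d-1)/2$, the upper bound follows from \eqref{reduction} on letting $\theta$ increase to $\min\{1,\alpha-(d-1)/2\}$. For smaller $\alpha$ it follows from $g_d(\alpha)\le2\alpha$.

For the lower bound we use the example of \cite{OO}. Let $\alpha\ge1$ and $K=F\times[0,2]$, where $F\subset\bbR^{d-1}$ is $(\alpha-1)$-regular with diameter less than $1$. Deleting the last coordinate maps $D$ onto a set containing $F\times[0,1]\times F$, which has dimension $2\alpha-1$.
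\qed

\medskip

{\it Proof of Theorem \ref{plane}:}
We begin with the counting step, which is valid in every dimension. For a $k$-tuple of points $\mathbf x=(x_1,\dots,x_k)$, let $S(\mathbf x)=\min_{i\ne j}|x_i-x_j|$.

\begin{lemma}\label{count}
Let $k\ge2$, $\eta>0$, and let $X,Y\subset\bbR^d$ be Borel sets. Suppose that $S(\mathbf x)S(\mathbf y)\le\eta$ whenever $\mathbf x\in X^k$ and $\mathbf y\in Y^k$ satisfy $x_i\sim y_j$ for all $i,j$. Then, for $0<s<\alpha$,
\[
(\mu\times\mu)\{(x,y)\in X\times Y:x\sim y\}\lesssim\eta^{s/k}.
\]
\end{lemma}

\begin{proof}
Fix $\mathbf y\in Y^k$ with $S(\mathbf y)>0$. The set $N(\mathbf y)=\{x\in X:x\sim y_j\text{ for all }j\}$ does not contain $k$ points at mutual distances greater than $\eta/S(\mathbf y)$. It is therefore covered by $k-1$ closed balls of that radius, and \eqref{energy} gives
\[
\mu(N(\mathbf y))\lesssim\eta^sS(\mathbf y)^{-s}\le\eta^s\sum_{i<j}|y_i-y_j|^{-s}.
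\]
Put $m(x)=\mu\{y\in Y:x\sim y\}$. By H\"older's inequality, Fubini's theorem, and \eqref{energy},
\[
\Big(\int_Xm\,d\mu\Big)^k\lesssim\int_Xm^k\,d\mu=\int_{Y^k}\mu(N(\mathbf y))\,d\mu^k(\mathbf y)\lesssim\eta^sI_s(\mu)\lesssim\eta^s.\qedhere
\]
\end{proof}

To check the hypothesis of the lemma, suppose that $x_i\sim y_j$ for $i,j\in\{1,2\}$. The alternating sum of the four squared distances $|x_i-y_j|^2$ shows, again in every dimension, that
\begin{equation}\label{orth}
|(x_2-x_1)\cdot(y_2-y_1)|\le2\delta .
\end{equation}
Now let $d=2$, and let the $x_i$ and the $y_j$ lie in sets $X$ and $Y$ of diameter at most $1/2$. Put $u=x_2-x_1$, $v=y_2-y_1$, and $e=y_1-x_1$. We claim that
\begin{equation}\label{planar}
|u||v|\le4\delta .
\end{equation}
Each of $|e|^2$, $|e-u|^2$, and $|e+v|^2$ is within $\delta$ of $1$, so
\[
|e\cdot u|\le\tfrac12|u|^2+\delta,\qquad|e\cdot v|\le\tfrac12|v|^2+\delta .
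\]
If \eqref{planar} fails, then $\delta<\frac18\min\{|u|,|v|\}\le\frac1{16}$, and so $|e|>\frac34$. These inequalities and \eqref{orth} give
\[
|e\cdot u|<\tfrac12|e||u|,\qquad|e\cdot v|<\tfrac12|e||v|,\qquad|u\cdot v|<\tfrac12|u||v|.
\]
This is impossible, because among any three lines in the plane some two make an angle of at most $60^\circ$.

Cover $K+B(0,1)$ by finitely many squares of diameter $1/2$, and apply Lemma \ref{count} to each pair of squares with $k=2$ and $\eta=4\delta$. We get $U\lesssim\delta^{s/2}$ for all $s<\alpha$, and so $g_2(\alpha)\le3\alpha/2$ by \eqref{reduction}.

\smallskip

In view of Theorem \ref{large}, it remains to prove that
\begin{equation}\label{lower}
g_2(\alpha)\ge\alpha+\gamma/2,\qquad\text{where }\gamma=\min\{\alpha,1\}.
\end{equation}
As in \cite{OO}, we start from a product set and its translate by $(1,0)$. This configuration goes back to Mattila \cite{M1} (see also \cite{IS}) and has many distances close to $1$. We will add points that make those distances exactly $1$.

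Let $Z=A\times T$, where $A\subset\bbR$ is $(\alpha-\gamma)$-regular and $T\subset\bbR$ is $\gamma$-regular. Since $\gamma>0$, there is $c>0$ such that for $t\in T$ and $0<h\le1$ the set $\{t'\in T:ch\le|t'-t|\le h\}$ has measure $\gtrsim h^\gamma$.

Choose disjoint open balls $B(w_n,2\rho_n)$, $n\ge1$, with $w_n\in Z$ and $\rho_n\le1/2$. Put $\delta_n=\rho_n^n$ and $h_n=\sqrt{\delta_n/2}$. Let $Z_n$ be a $2\delta_n$-separated set of $\gtrsim(\rho_n/\delta_n)^\alpha$ points of $Z\cap B(w_n,\rho_n)$. Then all the open balls $B(z,\delta_n)$, for $z\in Z_n$ and $n\ge1$, are disjoint. For $z=(a,t)\in Z_n$ define
\begin{align*}
V_z&=\{u:t+u\in T,\ ch_n\le|u|\le h_n\},\\
E_z&=\{(a-1+\sqrt{1-u^2},\,t):u\in V_z\}.
\end{align*}
Every point of $E_z$ is within $h_n^2=\delta_n/2$ of $z$. On each of the intervals $\pm[ch_n,h_n]$, the derivative of $\sqrt{1-u^2}$ has size comparable to $h_n$. Thus $E_z$ is a union of two uniformly bi-Lipschitz copies of subsets of $h_nT$, and the $E_z$ are $\alpha$-sets with a common constant.

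The set $E=Z\cup\bigcup_n\bigcup_{z\in Z_n}E_z$ is compact, since $\delta_n\to0$. To see that it is an $\alpha$-set, let $\delta\le r$ and consider the sets $E_z$, $z\in Z_n$, that meet a given ball $B(x,r)$.
\begin{itemize}
\item Those with $\delta_n\le\delta$ lie in the $\delta$-neighborhood of $Z\cap B(x,2r)$.
\item Those with $\delta<\delta_n\le2r$ need $\lesssim(\delta_n/\delta)^\alpha$ balls of radius $\delta$ each. The corresponding balls $B(z,\delta_n)$ are disjoint and lie in $B(x,4r)$, so the regularity of $Z$ bounds the sum of their $\delta_n^\alpha$ by $Cr^\alpha$.
\item If $\delta_n>2r$, then $x\in B(z,\delta_n)$, which happens for at most one $z$.
\end{itemize}
In each case $\lesssim(r/\delta)^\alpha$ balls of radius $\delta$ cover the part in $B(x,r)$. Hence $K=Z\cup\big(E+(1,0)\big)$ is a compact $\alpha$-set, and it has dimension $\alpha$ because it contains $Z$.

For $z=(a,t)\in Z_n$ and $u\in V_z$ we have
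\[
\big((a,\,t+u),\ (a+\sqrt{1-u^2},\,t)\big)\in D(K).
\]
Let $u$ run through $\gtrsim(h_n/\delta_n)^\gamma$ points of $V_z$ that are $\delta_n$-separated. The resulting pairs are $\delta_n$-separated: in the first point if they have the same $z$, and in the second point otherwise. Their number is
\[
\gtrsim(\rho_n/\delta_n)^\alpha\,\delta_n^{-\gamma/2}=\delta_n^{-\alpha-\gamma/2+\alpha/n}.
\]
Letting $n\to\infty$ proves \eqref{lower}.
\qed

\medskip

Some such addition to the product set is necessary. Suppose that $K=F\times T$, where $F$ is a $\beta$-set and $T$ is a $\gamma$-set in $\bbR$. Every point $(a_1,t_1;a_2,t_2)$ of $D$ satisfies $t_2=t_1\pm\sqrt{1-(a_1-a_2)^2}$. Covering $F$ at scale $\delta^2$ and $T$ at scale $\delta$ gives $\dim_MD\le4\beta+\gamma$. For small $\beta$ this is less than the exponent $\beta+3\gamma/2$ found in \cite{OO} for $D^\delta$.

\medskip

{\it Proof of Theorem \ref{space}:}
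We will show that if six points of $\bbR^3$ satisfy $x_i\sim y_j$ for $1\le i,j\le3$, then
\begin{equation}\label{spatial}
S(\mathbf x)^2S(\mathbf y)^2\lesssim\delta .
\end{equation}
Lemma \ref{count}, with $X=Y=\bbR^3$, $k=3$, and $\eta=C\delta^{1/2}$, then gives $U\lesssim\delta^{s/6}$ for all $s<\alpha$. The theorem follows by \eqref{reduction}.

Choose a plane containing the $x_i$ and a plane containing the $y_j$. Since we are in $\bbR^3$, some direction is parallel to both. Of the three lines in this direction through the vertices of either triangle, the middle one meets the opposite side. So, after relabeling, there are points $p\in[x_2,x_3]$ and $q\in[y_2,y_3]$ such that $p-x_1$ and $q-y_1$ are parallel. (Degenerate triangles and zero vectors are allowed.) Let $\ell=|p-x_1|$ and $\ell'=|q-y_1|$, and note that $\ell,\ell'\lesssim1$. Taking a convex combination of four instances of \eqref{orth} gives
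\[
\ell\ell'=|(p-x_1)\cdot(q-y_1)|\le2\delta .
\]
Place the origin at $y_1$, so that each $|x_i|^2$ is within $\delta$ of $1$, and write $p=tx_2+(1-t)x_3$. Then
\begin{align*}
|p-x_2|\,|p-x_3|&=t|x_2|^2+(1-t)|x_3|^2-|p|^2\\
&\le|x_1|^2-|p|^2+2\delta\lesssim\ell+\delta .
\end{align*}
Thus one of $x_2,x_3$ is within $C\sqrt{\ell+\delta}$ of $p$, and $p$ is at distance $\ell$ from $x_1$. It follows that $S(\mathbf x)^2\lesssim\ell+\delta$. By symmetry $S(\mathbf y)^2\lesssim\ell'+\delta$, and multiplying these two estimates gives \eqref{spatial}.
\qed

\end{document}
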